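# A short proof of the completeness of Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the second half of Langlands' spectral theorem: the isometry defined by Eisenstein series induced from the discrete spectrum maps onto $L^2(G(F)\backslash G(\mathbb A))$. We push compactly supported test functions into a cusp along a single ray. By the Riemann–Lebesgue lemma they come close to wave packets, and by Langlands' square-integrability criterion they detect every nonzero automorphic form. Fatou's lemma then gives surjectivity.

## 1. The theorem

### 1.1. Notation

Let $G$ be a connected reductive group over a number field $F$. Put $X=G(F)\backslash G(\mathbb A)$, and let $R$ denote right translation. Fix a minimal parabolic subgroup, a maximal split torus $A_0$ in it, and a maximal compact subgroup $K\subset G(\mathbb A)$ in good position. Parabolic subgroups $P=M_PN_P$ are standard unless stated otherwise. The symbols $\mathfrak a_P$, $H_P$, $\rho_P$ and $\Delta_Q^P$ have their usual meaning. For $H\in\mathfrak a_P$, let $e^H$ be the corresponding element of the archimedean split component $A_P^\infty$.

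Put $X_P=M_P(F)N_P(\mathbb A)\backslash G(\mathbb A)$, and write $\Phi_P$ for the constant term of $\Phi$ along $P$. Let $W$ be the Weyl group. Let $W(P,Q)$ be the set of $w\in W$ of minimal length in $wW_{M_P}$ such that $wM_Pw^{-1}=M_Q$. Then $n_P=\sum_Q|W(P,Q)|$ is the number of all parabolic subgroups with Levi subgroup $M_P$.

The measures on the $X_P$ come from one Haar measure on $G(\mathbb A)$, with $\operatorname{vol}(N_P(F)\backslash N_P(\mathbb A))=1$. A $W$-invariant inner product on $\mathfrak a_0$ gives measures on the $\mathfrak a_P$. We give $i\mathfrak a_P^*$ the dual measure, so that the Fourier transform $\hat\beta(\lambda)=\int\beta(H)e^{-\lambda(H)}dH$ is unitary.

Call a function $\phi$ on $X_P$ *normalized* if $\phi(e^Hg)=e^{\rho_P(H)}\phi(g)$ for all $H\in\mathfrak a_P$. The inner product $(\phi,\psi)$ of normalized functions is defined by
$$\int_{X_P}\beta(H_P(x))\,\phi(x)\overline{\psi(x)}\,dx=(\phi,\psi)\int_{\mathfrak a_P}\beta(H)\,dH .$$
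The normalized functions of finite norm form a separable Hilbert space. We use two subspaces of it:

- $\mathcal A_P^2$, consisting of the automorphic forms;
- $\mathcal C_P$, the dense subspace of continuous functions compactly supported modulo $A_P^\infty$.

### 1.2. Statement

For $\phi\in\mathcal A_P^2$ put $\phi_\lambda=e^{\lambda(H_P)}\phi$. The Eisenstein series $E(\phi,\lambda)$ and the intertwining operators $M(w,\lambda):\mathcal A_P^2\to\mathcal A_Q^2$, for $w\in W(P,Q)$, are meromorphic in $\lambda$. The vectors $M(w,\lambda)\phi$ span a finite-dimensional space, and
$$E(M(w,\lambda)\phi,w\lambda)=E(\phi,\lambda),\qquad M(w'w,\lambda)=M(w',w\lambda)M(w,\lambda).$$
On $i\mathfrak a_P^*$ both $E$ and $M$ are holomorphic, and $M$ is unitary. See [BL] and [L1].

Let $\mathcal L$ be the Hilbert space of families $u=(u^P)$, with $u^P\in L^2(i\mathfrak a_P^*;\overline{\mathcal A_P^2})$, such that $u^Q(w\lambda)=M(w,\lambda)u^P(\lambda)$ for $w\in W(P,Q)$. Its norm is given by $\|u\|^2=\sum_Pn_P^{-1}\|u^P\|^2$. If each $u^P$ is smooth and compactly supported, with values in a finite-dimensional subspace of $\mathcal A_P^2$, put
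$$\mathcal E(u)=\sum_Pn_P^{-1}\int_{i\mathfrak a_P^*}E(u^P(\lambda),\lambda)\,d\lambda .$$
Lapid [L1, Theorem 2] proved that $\mathcal E$ extends to an isometry $\overline{\mathcal E}:\mathcal L\to L^2(X)$. This is the first half of the spectral theorem. The second half is the main theorem of Delorme [D]:

**Theorem.** *The image of $\overline{\mathcal E}$ is all of $L^2(X)$.*

### 1.3. Earlier proofs

The theorem is due to Langlands [La], who proved it by a multidimensional residue calculus; see also [MW]. Delorme [D] gave a proof without residues, based on [BL] and [L1]. Its steps are:

1. a theory of tempered automorphic forms and their weak constant terms, together with Bernstein's theorem [B] that the spectrum is tempered;
2. growth and approximation estimates for Eisenstein series, uniform in $\lambda$;
3. a proof that wave packets lie in the Harish-Chandra Schwartz space;
4. an asymptotic formula for the truncated inner product of an Eisenstein series with an arbitrary tempered form;
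5. a passage to the limit in that formula, using Fourier transforms of cones.

The simplest version known to me is the one outlined by Lapid in [L2, §3]. It carries out step 4 with Arthur's truncation operator and a formula of Lapid and Ouellette [LO], and it treats both halves of the spectral theorem together. It keeps the same overall structure.

### 1.4. What is new

The proof below needs none of steps 1–5, and no induction on the rank. It never estimates the growth of an Eisenstein series. On $X$ it pairs automorphic forms only with compactly supported functions.

The main new point is Proposition 2. The distance between a wave packet and a test function far out in a cusp can be computed, in the limit, by expanding a square. The three terms are given by the isometry, the constant term formula, and unfolding. The rest of the proof does not involve Eisenstein series. It shows that $L^2(X)$ is the only closed invariant subspace satisfying the resulting estimate.

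Beyond the results in §1.2, which are needed to state the theorem, we use the two classical facts in §2 and textbook material on heights, automorphic forms and unitary representations. No result of [D] is used. Like Delorme, we take Lapid's isometry as given, and we do not claim to simplify its proof, which uses truncation. The isometry concerns only the inner products of wave packets with one another.

Several ideas are borrowed. Translating test functions to infinity and averaging inside a spectral decomposition comes from the local theory of Bernstein maps, due to Bernstein and Sakellaridis–Venkatesh [SV, §11]; see also [DKKS] and [HT]. Lemma 4 is a crude form of the Gelfand–Kostyuchenko method [B]. Delorme also applies that method to the orthogonal complement of the image. The choice of a minimal parabolic subgroup in Proposition 3 is a device of Harish-Chandra and Langlands.

## 2. Preliminaries

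### 2.1. Exponents

An automorphic form $\varphi$ on $X_P$ has a unique finite expansion [MW, I.3.2]
$$\varphi=\sum_{\mu,\kappa}H_P^\kappa\,e^{\mu(H_P)}\,\varphi_{\mu,\kappa}. \tag{1}$$
Here $\mu\in\mathfrak a_{P,\mathbb C}^*$, the $H^\kappa$ are the monomials in fixed coordinates on $\mathfrak a_P$, and the $\varphi_{\mu,\kappa}$ are normalized automorphic forms. The $\mu$ that occur are the *exponents* of $\varphi$.

Let $Q\subset P$. Taking constant terms in (1) and using uniqueness gives:

> $(*)$ The exponents of $\varphi_Q$ are exactly the sums $\mu+\nu$, where $\nu$ is an exponent of some $(\varphi_{\mu,\kappa})_Q$. Each such $\nu$ vanishes on $\mathfrak a_P$.

**Fact A** (Langlands' criterion [MW, Lemma I.4.11], applied to $M_P$). *A normalized automorphic form $\phi$ on $X_P$ lies in $\mathcal A_P^2$ if and only if, for every $Q\subsetneq P$, every exponent $\nu$ of $\phi_Q$ satisfies*
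$$\operatorname{Re}\nu=-\sum_{\alpha\in\Delta_Q^P}c_\alpha\alpha\quad\text{with all }c_\alpha>0 .$$

The criterion is often stated for cuspidal exponents. That is equivalent, because every exponent is the restriction of a cuspidal one. It suffices to check the condition for $Q$ maximal in $P$: by $(*)$ exponents restrict to exponents, and each $c_\alpha$ is read off from the restriction to one maximal parabolic subgroup.

**Fact B** (the constant term formula [L1, Proposition 4 and (13)]). *Let $\phi\in\mathcal A_P^2$. Let $w$ run over the minimal length representatives of $W_{M_P}\backslash W/W_{M_P}$, and let $P_w\subset P$ have Levi subgroup $M_P\cap w^{-1}M_Pw$. For almost every $\lambda\in i\mathfrak a_P^*$, the form $E(\phi,\lambda)_P$ is a sum of automorphic forms indexed by these $w$, as follows.*

- *If $P_w=P$, that is, if $w\in W(P,P)$, the summand is $(M(w,\lambda)\phi)_{w\lambda}$.*
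- *Otherwise, each exponent of the summand is $w(\nu+\lambda)|_{\mathfrak a_P}$ for some exponent $\nu$ of $\phi_{P_w}$.*

This is the Bruhat decomposition of the constant term, continued meromorphically. We need no uniformity in $\lambda$.

### 2.2. Wave packets

Let $\mathcal H$ be the image of $\overline{\mathcal E}$, a closed subspace. Let $\Pi$ be the orthogonal projection onto $\mathcal H^\perp$. We must show that $\Pi=0$.

For $\phi\in\mathcal A_P^2$ and $a\in C_c^\infty(i\mathfrak a_P^*)$, put $E_a=\int a(\lambda)E(\phi,\lambda)\,d\lambda$. Then $E_a\in\mathcal H$, and
$$\|E_a\|^2=\sum_{w\in W(P,P)}\int a(\lambda)\overline{a(w\lambda)}\,(M(w,\lambda)\phi,\phi)\,d\lambda\ \le\ n_P\|a\|_2^2\,\|\phi\|^2. \tag{2}$$

To see this, let $v(\lambda)=a(\lambda)\phi$. For $w\in W(P,Q)$ define $wv$ by $(wv)(w\lambda)=M(w,\lambda)v(\lambda)$, and put $u^Q=\sum_{w\in W(P,Q)}wv$. The functional equations give $u\in\mathcal L$ and $\mathcal E(u)=E_a$. Unitarity gives
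$$\|u^Q\|^2=|W(P,Q)|\sum_{w\in W(P,P)}\langle wv,v\rangle .$$
Now sum over $Q$, noting that $n_Q=n_P$ whenever $W(P,Q)\ne\emptyset$.

Thus $\mathcal H$ is the closed span of the wave packets $E_a$. It is invariant under $G(\mathbb A)$, for the usual reason. Let $\eta\in C_c^\infty(G(\mathbb A))$ be $K$-finite on both sides. Then $R(\eta)E(\phi,\lambda)=E(I(\eta,\lambda)\phi,\lambda)$, where $I$ denotes the induced action. The function $\lambda\mapsto I(\eta,\lambda)\phi$ is entire, with values in a finite-dimensional subspace of $\mathcal A_P^2$. So $R(\eta)$ preserves $\mathcal H$, and such $\eta$ are dense in $L^1(G(\mathbb A))$.

## 3. Test functions

Let $Y_P\in\mathfrak a_P$ correspond to $\rho_P$ under the inner product. The roots of $A_0$ in $M_P$ vanish on $Y_P$, and those in $N_P$ are positive on it. In particular, the stabilizer of $Y_P$ in $W$ is $W_{M_P}$. If $Q\subset P$, then $Y_P$ is the projection of $Y_Q$ to $\mathfrak a_P$. Also $Y_G=0$. We write $Y=Y_P$ when $P$ is fixed. The case $P=G$ is allowed throughout.

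For $\beta\in C_c(\mathfrak a_P)$, $\psi\in\mathcal C_P$ and $t\ge0$, define $h_t\in C_c(X_P)$ and $\theta_t=\theta_t(\beta,\psi)\in C_c(X)$ by
$$h_t(g)=\beta(H_P(g)-tY)\,\psi(g),\qquad \theta_t(g)=\sum_{\gamma\in P(F)\backslash G(F)}h_t(\gamma g).$$

Let $\Phi$ be an automorphic form on $X$, and expand $\varphi=\Phi_P$ as in (1). Unfolding gives
$$\langle\Phi,\theta_t\rangle=\langle\Phi_P,h_t\rangle=\sum_{\mu,\kappa}e^{t\mu(Y)}\,(\varphi_{\mu,\kappa},\psi)\int_{\mathfrak a_P}(H+tY)^\kappa e^{\mu(H)}\overline{\beta(H)}\,dH. \tag{3}$$
Each integral is a polynomial in $t$. Hence the terms with $\operatorname{Re}\mu(Y)<0$ tend to $0$ as $t\to\infty$.

**Lemma 1.** *For all large $t$, we have $\|\theta_t\|=\|\beta\|_2\|\psi\|$.*

*Proof.* The quotient $N_P(F)\backslash N_P(\mathbb A)$ is compact. The maps $n\mapsto e^{-tY}ne^{tY}$, for $t\geq 0$, send a compact subset of $N_P(\mathbb A)$ into a fixed compact set. So there is a compact $\Omega\subset G(\mathbb A)$ such that $h_t$ is supported in $P(F)e^{tY}\Omega$ for all $t\ge0$.

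Suppose that $\gamma_1$ and $\gamma_2$ both contribute to $\theta_t(g)$. Choose the representatives so that $\gamma_ig\in e^{tY}\Omega$. Then $\gamma=\gamma_1\gamma_2^{-1}$ satisfies
$$e^{-tY}\gamma e^{tY}\in\Omega\Omega^{-1}.$$

Take a $\mathbb Q$-basis $(e_j)$ of $\mathfrak g(F)$ consisting of weight vectors for $A_0$. The operator $\operatorname{Ad}(e^{tY})$ multiplies $e_j$ by $e^{ty_j}$, where $y_j\ge0$ exactly when $e_j\in\mathfrak p$. Let $(\gamma_{ij})$ be the rational matrix of $\operatorname{Ad}\gamma$. The finite places show that the $\gamma_{ij}$ have bounded denominators. The infinite places show that the numbers $e^{t(y_j-y_i)}\gamma_{ij}$ are bounded. Both bounds depend only on $\Omega$.

For large $t$ it follows that $\gamma_{ij}=0$ whenever $y_j\ge0>y_i$. So $\gamma$ normalizes $\mathfrak p$, and $\gamma\in P(F)$. The sum defining $\theta_t(g)$ therefore has at most one nonzero term. Unfolding gives $\|\theta_t\|^2=\|h_t\|^2=\|\beta\|_2^2\|\psi\|^2$. ∎

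## 4. Test functions come close to wave packets

**Proposition 2.** *For $\beta\in C_c(\mathfrak a_P)$, $\psi\in\mathcal C_P$ and $\phi\in\mathcal A_P^2$,*
$$\limsup_{t\to\infty}\|\Pi\,\theta_t(\beta,\psi)\|\le\|\beta\|_2\,\|\psi-\phi\| .$$

*Proof.* For $a\in C_c^\infty(i\mathfrak a_P^*)$ put $a_t(\lambda)=e^{-t\lambda(Y)}a(\lambda)$. We compute the limit of $\|\theta_t-E_{a_t}\|^2$.

*The norm of the wave packet.* Replacing $a$ by $a_t$ multiplies the integrand of the $w$-term in (2) by $e^{t\lambda(w^{-1}Y-Y)}$. For $w\ne1$ we have $w^{-1}Y\ne Y$. The Riemann–Lebesgue lemma gives
$$\|E_{a_t}\|^2\longrightarrow\|a\|_2^2\,\|\phi\|^2. \tag{4}$$

*The cross term.* Since $a$ and $\theta_t$ have compact support,
$$\langle E_{a_t},\theta_t\rangle=\int a(\lambda)b_t(\lambda)\,d\lambda,\qquad b_t(\lambda)=e^{-t\lambda(Y)}\langle E(\phi,\lambda),\theta_t\rangle .$$
This holds for every $a$. So the inequality in (2) and Lemma 1 show that $b_t$ stays bounded in $L^2(i\mathfrak a_P^*)$ as $t\to\infty$. By Fact B and (3),
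$$b_t(\lambda)=\sum_{w\in W(P,P)}e^{t\lambda(w^{-1}Y-Y)}\,\overline{\hat\beta(w\lambda)}\,(M(w,\lambda)\phi,\psi)+r_t(\lambda), \tag{5}$$
where $r_t$ is the contribution of the $w$ with $P_w\ne P$.

Fix such a $w$. Let $\alpha$ be a simple root of $M_P$ that is not a root of $M_{P_w}$. The root $w\alpha$ is positive, because $w$ has minimal length. It is not a root of $M_P$, by the definition of $P_w$. It therefore occurs in $N_P$, and $\alpha(w^{-1}Y)>0$. Since $w^{-1}Y\in\mathfrak a_{P_w}$, Fact A gives, for each exponent $\nu$ of $\phi_{P_w}$,
$$\operatorname{Re}\,\bigl(w(\nu+\lambda)\bigr)(Y)=-\sum_{\alpha\in\Delta_{P_w}^P}c_\alpha\,\alpha(w^{-1}Y)<0 .$$
By (3), $r_t(\lambda)\to0$ for almost every $\lambda$.

The sum over $W(P,P)$ in (5) is bounded in $L^2$, because $M(w,\lambda)$ is unitary. Hence $r_t$ is bounded in $L^2$ too. A bounded sequence in $L^2$ that tends to $0$ almost everywhere tends to $0$ weakly, so $\int a\,r_t\to0$. The Riemann–Lebesgue lemma disposes of the terms $w\neq1$ in (5). Thus
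$$\langle E_{a_t},\theta_t\rangle\longrightarrow\langle a,\hat\beta\rangle\,(\phi,\psi). \tag{6}$$

*Conclusion.* Since $\Pi E_{a_t}=0$, we have $\|\Pi\theta_t\|\le\|\theta_t-E_{a_t}\|$. By Lemma 1, (4) and (6),
$$\limsup_{t\to\infty}\|\Pi\theta_t\|^2\le\|\beta\|_2^2\|\psi\|^2-2\operatorname{Re}\bigl[\langle a,\hat\beta\rangle(\phi,\psi)\bigr]+\|a\|_2^2\|\phi\|^2 .$$
Let $a\to\hat\beta$ in $L^2$. The right side tends to $\|\beta\|_2^2\|\psi-\phi\|^2$. ∎

## 5. Test functions detect every automorphic form

For a continuous function $p$ on $[0,\infty)$, put
$$\operatorname{Av}|p(t)|^2=\liminf_{n\to\infty}\frac1n\int_n^{2n}|p(t)|^2\,dt\qquad(n\in\mathbb N).$$
If $p(t)=\sum c_{s,k}t^ke^{st}$ is a finite sum over distinct pairs $(s,k)\in\mathbb C\times\mathbb Z_{\ge0}$, then
$$\operatorname{Av}|p(t)|^2\ge|c_{s,0}|^2\qquad\text{whenever }\operatorname{Re}s\ge0. \tag{7}$$

Indeed, assume $c_{s,0}\ne0$. Let $(\sigma,d)$ be the lexicographically largest pair $(\operatorname{Re}s',k)$ with $c_{s',k}\ne0$. Then $p(t)=t^de^{\sigma t}(q(t)+o(1))$, where $q$ is a trigonometric polynomial. The mean of $|q|^2$ over $[n,2n]$ tends to $\sum_{\operatorname{Re}s'=\sigma}|c_{s',d}|^2>0$. If $(\sigma,d)=(0,0)$, this gives (7). Otherwise $t^de^{\sigma t}\to\infty$, and the left side of (7) is infinite.

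Call a set of compactly supported functions *total* if no nonzero continuous function is orthogonal to all of them. For each $P$, fix a countable total set $\mathcal B_P\subset C_c(\mathfrak a_P)$. For example, take one nonnegative bump function in each member of a countable base of open sets. In the same way, $C_c^\infty(X)$ contains a countable total set.

**Proposition 3.** *Let $\Phi$ be any nonzero automorphic form on $X$. There exist $P$, $\beta\in\mathcal B_P$ and a nonzero $\xi\in\mathcal A_P^2$ such that*
$$\operatorname{Av}|\langle\Phi,\theta_t(\beta,\psi)\rangle|^2\ge|(\xi,\psi)|^2\qquad\text{for all }\psi\in\mathcal C_P .$$

*Proof.* Call an exponent $\mu$ of $\Phi_P$ *large* if $\operatorname{Re}\mu(Y_P)\ge0$. The form $\Phi_G=\Phi$ has a large exponent, since $Y_G=0$. Choose $P$ minimal such that $\varphi=\Phi_P$ has a large exponent.

We claim that $\varphi_{\mu,\kappa}\in\mathcal A_P^2$ for every large $\mu$. Let $Q$ be maximal in $P$, with $\Delta_Q^P=\{\alpha\}$, and let $\nu$ be an exponent of $(\varphi_{\mu,\kappa})_Q$. By $(*)$, we have $\operatorname{Re}\nu=-c\alpha$ for some real $c$, and $\mu+\nu$ is an exponent of $\Phi_Q$. The minimality of $P$ gives
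$$0>\operatorname{Re}(\mu+\nu)(Y_Q)=\operatorname{Re}\mu(Y_P)-c\,\alpha(Y_Q)\ge-c\,\alpha(Y_Q).$$
So $c>0$, and Fact A proves the claim.

Now collect the terms of (3):
$$\langle\Phi,\theta_t(\beta,\psi)\rangle=\sum_{s,k}t^ke^{st}\,(\xi_{s,k},\psi).$$
Here $\xi_{s,k}$ is a linear combination of the $\varphi_{\mu,\kappa}$ with $\mu(Y)=s$. It depends on $\beta$ but not on $\psi$. By the claim, it lies in $\mathcal A_P^2$ if $\operatorname{Re}s\ge0$. Moreover,
$$\sum_{\operatorname{Re}s\ge0}\xi_{s,0}=\int_{\mathfrak a_P}\Bigl(\sum_{\mu\text{ large},\ \kappa}H^\kappa e^{\mu(H)}\varphi_{\mu,\kappa}\Bigr)\overline{\beta(H)}\,dH .$$
The expression in parentheses is a nonzero continuous function of $H$ with values in a finite-dimensional space. So the integral is nonzero for some $\beta\in\mathcal B_P$. For this $\beta$, some $\xi=\xi_{s,0}$ with $\operatorname{Re}s\ge0$ is nonzero. Apply (7). ∎

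## 6. Automorphic forms from an invariant subspace

**Lemma 4.** *Let $\Pi\neq0$ be an orthogonal projection on $L^2(X)$ that commutes with $G(\mathbb A)$. There exist a $\sigma$-finite measure space $(Z,m)$ with $m(Z)>0$ and nonzero automorphic forms $\Phi_z$, for $z\in Z$, with the following property. For every $f\in C_c(X)$, the function $z\mapsto\langle f,\Phi_z\rangle$ is measurable and*
$$\int_Z|\langle f,\Phi_z\rangle|^2\,dm(z)\le\|\Pi f\|^2. \tag{8}$$

*Proof.* Write the range of $\Pi$ as a direct integral $\int_Z^\oplus\pi_z\,dm(z)$ of irreducible unitary representations [Di, §§8.5, 18.7]. Let $\mathfrak z$ be the centre of $U(\mathfrak g_\infty)$. By the Segal–Mautner form of Schur's lemma, $\mathfrak z$ acts on the smooth vectors of $\pi_z$ by a character $\chi_z$.

Choose $\eta=\eta^*\in C_c^\infty(G(\mathbb A))$, $K$-finite on both sides, with $\|\eta\|_1\le1$ and $R(\eta)\Pi\ne0$. Since $R(\eta)\Pi$ is self-adjoint, there is $f_0\in C_c(X)$ with $v=R(\eta)^2\Pi f_0\ne0$. Replace $Z$ by the set where $v_z\ne0$, and define
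$$U:L^2(X)\to L^2(Z),\qquad (Uf)(z)=\bigl\langle(\Pi f)_z,\ v_z/\|v_z\|\bigr\rangle .$$
Then $\|Uf\|\le\|\Pi f\|$.

*Construction of $\Phi_z$.* The operator $R(\eta)$ has kernel $k(x,y)=\sum_{\gamma\in G(F)}\eta(x^{-1}\gamma y)$. The integral of $|k|$ in either variable is at most $1$. For $x\in X$, let $\|x\|$ be the infimum of the heights of its representatives. The standard properties of heights [MW, I.2.2, I.2.4] give:

- $\|x\|\asymp\|y\|$ on the support of $k$;
- $|k(x,y)|\ll\|y\|^c$ for some $c$;
- $\int_X\|y\|^{c-2r}dy<\infty$ for some $r>0$.

Hence $\iint|k(x,y)|^2\|y\|^{-2r}dx\,dy<\infty$. This says that $R(\eta)$ is Hilbert–Schmidt from $L^2(X,\|y\|^{2r}dy)$ to $L^2(X)$. Then $UR(\eta)$ is Hilbert–Schmidt too, so it has a measurable kernel:
$$(UR(\eta)f)(z)=\langle f,\Psi_z\rangle,\qquad\int_Z\int_X|\Psi_z(y)|^2\|y\|^{-2r}\,dy\,dm(z)<\infty .$$

Discard the null set of $z$ where the inner integral is infinite, and put $\Phi_z=R(\eta)\Psi_z$. For each $f\in C_c(X)$ and almost every $z$,
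$$\langle f,\Phi_z\rangle=(UR(\eta)^2f)(z). \tag{9}$$
This gives measurability and (8). It also gives $\langle f_0,\Phi_z\rangle=\|v_z\|$, so $\Phi_z\ne0$ for almost every $z$.

*The $\Phi_z$ are automorphic forms.* They are smooth and $K$-finite by construction. By Cauchy–Schwarz,
$$|\Phi_z(x)|^2\le\int_X|k(x,y)|\,|\Psi_z(y)|^2\,dy\ll_z\|x\|^{c+2r},$$
and similarly for derivatives. So they have moderate growth.

Finally, let $D\in\mathfrak z$ and $f\in C_c^\infty(X)$. We have $R(\eta)R(D)f=R(\eta*D)f$ and $\pi_z(\eta*D)=\chi_z(D)\pi_z(\eta)$. So (9) gives
$$\langle R(D)f,\Phi_z\rangle=\chi_z(D)\langle f,\Phi_z\rangle\qquad\text{for almost every }z .$$
Let $D$ run over a countable basis of $\mathfrak z$, and $f$ over a countable total set. Integration by parts shows that, outside a single null set, $\Phi_z$ is an eigenfunction of $\mathfrak z$. Remove the null sets from $Z$. ∎

## 7. Proof of the theorem

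Suppose that the projection $\Pi$ onto $\mathcal H^\perp$ is nonzero. It commutes with $G(\mathbb A)$ by §2.2. Take $(Z,m)$ and the $\Phi_z$ from Lemma 4.

For each $P$, fix a countable dense subset $\mathcal D_P\subset\mathcal A_P^2$. Consider a triple $(P,\beta,\phi)$ with $\beta\in\mathcal B_P$ and $\phi\in\mathcal D_P$. Choose $\psi_j\in\mathcal C_P$ with $\psi_j\to\phi$ in norm, and put
$$L_j(z)=\operatorname{Av}|\langle\Phi_z,\theta_t(\beta,\psi_j)\rangle|^2 .$$
The function being averaged is measurable in $z$ and continuous in $t$, hence jointly measurable. Fatou's lemma, Tonelli's theorem, (8) and Proposition 2 give
$$\int_ZL_j(z)\,dm(z)\le\liminf_{n\to\infty}\frac1n\int_n^{2n}\|\Pi\,\theta_t(\beta,\psi_j)\|^2\,dt\le\|\beta\|_2^2\,\|\psi_j-\phi\|^2 .$$
The right side tends to $0$ as $j\to\infty$. By Fatou's lemma again,
$$\liminf_{j\to\infty}L_j(z)=0\qquad\text{for almost every }z. \tag{10}$$

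There are countably many triples and $m(Z)>0$. So some $z$ satisfies (10) for all triples at once. Apply Proposition 3 to $\Phi_z$, obtaining $P$, $\beta\in\mathcal B_P$ and $0\ne\xi\in\mathcal A_P^2$. For every $\phi\in\mathcal D_P$,
$$|(\xi,\phi)|^2=\lim_{j\to\infty}|(\xi,\psi_j)|^2\le\liminf_{j\to\infty}L_j(z)=0 .$$
Since $\mathcal D_P$ is dense in $\mathcal A_P^2$, this forces $\xi=0$, a contradiction. Hence $\Pi=0$, and $\overline{\mathcal E}$ is onto. ∎
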